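\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\op}{\mathrm{op}}

\title{A short proof of the central limit theorem\\ on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
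We give a short proof of the central limit theorem of B\'enard and Breuillard for possibly biased random walks on simply connected nilpotent Lie groups, under the same second moment assumption. It rests on one Taylor expansion, in which the group law is itself a variable, and one telescoping sum. These construct the limit measure, prove the convergence, and give the Berry--Esseen estimate in a stronger form. Smoothness of the limit follows from H\"ormander's theorem, as in the original proof. We also show how to do without that theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mu$ be a probability measure on a Lie group $G$. A central limit theorem (CLT) describes the law $\mu^{*N}$ of a product of $N$ independent samples, once it has been recentered and shrunk to bounded size.

For $G=\R^d$ one subtracts $N$ times the mean and divides by $\sqrt N$. Lindeberg's proof \cite{Lin}, in the form given by Trotter \cite{Tro}, then takes a few lines. By Taylor's formula, the Markov operators of two rescaled walks with the same mean and covariance agree up to $o(1/N)$ on smooth functions. Hence their $N$-th powers agree up to $o(1)$.

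If $G$ is nilpotent and simply connected, different directions must be shrunk at different rates, and the rates depend on the mean of $\mu$. Moreover, shrinking changes the group law.

\begin{example}[Heisenberg group]
Let $\kg=\R^3$ with $[e_1,e_2]=e_3$ central. Suppose that the first two coordinates have mean $(1,0)$ and identity covariance under $\mu$. The appropriate scaling is $(\eps x_1,\eps x_2,\eps^3x_3)$ with $\eps=N^{-1/2}$. In the new coordinates the bracket is $[e_1,e_2]=\eps e_3$, and conjugation by the mean is the shear $y\mapsto y+\eps^2y_2e_3$. The bracket disappears in the limit, while the $N$ shears accumulate. The limit law, found by Tutubalin \cite{Tut}, is that of $(\beta_1(1),\beta_2(1),\int_0^1t\,d\beta_2(t))$ for a planar Brownian motion $\beta$.
\end{example}

The centered CLT is due to Cr\'epel and Raugi \cite{CR}. On stratified groups it also follows from Wehn \cite{Weh} or Stroock and Varadhan \cite{SV}, and rates were found by Pap \cite{Pap} and Bentkus and Pap \cite{BP}. Biased walks were studied by Virtser \cite{Vir} and Raugi \cite{Rau}. The correct scaling in general, and the theorem itself, are due to B\'enard and Breuillard \cite{BB}. We know of no other proof of the general case.

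In \cite{BB} the limit is produced by the martingale problem on Lie groups, and its moments are controlled by a theorem of Kisy\'nski. The walk is lifted to an extension of $\kg$ and compared with the limit in Fourier space. This takes three reductions: a recentered truncation, a change of group law, and a Lindeberg replacement. The last two rely on moment bounds obtained by expanding the $N$-fold product in a bigraded free Lie algebra. A separate study of the moments of the limit gives the Berry--Esseen constant.

Our aim is to show that the Lindeberg--Trotter argument suffices by itself, thanks to three observations.
\begin{enumerate}
\item If new increments are multiplied on the left and the mean is removed on the right, the recentered walk is a \emph{time-homogeneous} Markov chain on $\kg$.
\item One step of the rescaled chain is \emph{polynomial in the scale $\eps$}. A Taylor expansion in $\eps$ and the increment therefore changes the group law and the driving measure at once. Applied to a polynomial weight, the same expansion gives all the moment bounds we need.
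\item Comparing one step with a \emph{block} of steps of a coin-tossing walk yields a Cauchy sequence. So the limit need not be constructed beforehand.
\end{enumerate}
No diffusion theory, Fourier inversion or free Lie algebra is used.

The filtration, the limiting equation and the bracket computation of Section~\ref{sec-reg} come from \cite{BB}. Taylor expansion of Markov operators is the classical route to the centered theorem \cite{Weh,CR}, where it is combined with a convergence theorem for semigroups. It is used with weighted norms in \cite{IKN} and with rates in \cite{Nam}. These works and the Lindeberg replacement of \cite{BB} are the closest to ours in method. Rescaled group laws are standard in large scale geometry \cite{Pan} and appear in other limit theorems \cite{CKSWZ}. Bounding moments by a Lyapunov function is also a standard device.

\subsection{Main results}

Let $G$ be a simply connected nilpotent Lie group of step $s$. Through the exponential map we regard it as its Lie algebra $\kg$ with the Campbell--Hausdorff product $*$. Let $\mu$ be a probability measure on $\kg$ whose image $\mu_{ab}$ in $\kg/[\kg,\kg]$ has a mean $\overline X$. The \emph{weight filtration} of \cite{BB} is
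\begin{equation}\label{filtration}
\kg^{(0)}=\kg^{(1)}=\kg,\qquad \kg^{(i+1)}=[\kg,\kg^{(i)}]+[\overline X,\kg^{(i-1)}],
\end{equation}
where any lift of $\overline X$ may be used. Choose subspaces with $\kg^{(i)}=\km^{(i)}\oplus\kg^{(i+1)}$ for $i\ge1$, and a Euclidean norm on $\kg$. Write $x^{(i)}$ for the component of $x$ in $\km^{(i)}$, and let $X\in\km^{(1)}$ be the lift of $\overline X$. Set
\[
D_rx=\sum_ir^ix^{(i)},\qquad m_r(\mu)=\sum_i\int\|x^{(i)}\|^{r/i}\,d\mu(x).
\]
Define a graded bracket and a linear map $a$ by
\[
[x,y]'=[x,y]^{(i+j)},\qquad ay=[X,y]^{(j+2)}\qquad(x\in\km^{(i)},\ y\in\km^{(j)}).
\]
Let $*'$ be the product attached to $[.,.]'$. Vectors of $\kg$ act on functions as left-invariant vector fields of $(\kg,*')$.

\begin{theorem}[Non-centered CLT, {\cite[Theorem 1.1]{BB}}]\label{CLT}
Suppose that $m_2(\mu)<\infty$ and that no affine hyperplane carries $\mu_{ab}$. Then $D_{1/\sqrt N}(\mu^{*N}*\delta_{-NX})$ converges weakly to a probability measure $\nu$ with a smooth density.

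Write the covariance of $x^{(1)}$ under $\mu$ as $\sum_iE_i\otimes E_i$ for a basis $(E_i)$ of $\km^{(1)}$, and let $B=\E_\mu(x^{(2)})$. Then the operator
\[
\HH=\partial_t-\frac12\sum_i(e^{ta}E_i)^2+e^{ta}B
\]
is hypoelliptic, and $D_{\sqrt t}\,\nu=u(t,x)\,dx$, where $u\in C^\infty(\R_{>0}\times\kg)$ is its fundamental solution.
\end{theorem}

The last clause means that $\HH u=0$ and $u(t,x)dx\to\delta_0$ as $t\to0$. We also check that no other family of probability densities has these properties.

Put $\|f\|_{C^3}=\max_{|\alpha|\le3}\sup|\partial^\alpha f|$, and let $C^3_b$ be the space of $C^3$ functions on $\kg$ for which this is finite.

\begin{theorem}[Berry--Esseen estimate]\label{BE}
Under the same assumptions there are numbers $\Delta_N\to0$ such that for all $f\in C^3_b$ and $N\ge1$,
\[
\big|D_{1/\sqrt N}(\mu^{*N}*\delta_{-NX})(f)-\nu(f)\big|\le\Delta_N\|f\|_{C^3}.
\]
If $m_3(\mu)<\infty$, one can take $\Delta_N=C(1+m_2(\mu))^{3s}(1+m_3(\mu))N^{-1/2}$, where $C$ depends only on $\kg$, the subspaces $\km^{(i)}$ and the norm.
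\end{theorem}

\noindent\emph{Remark}. Let $d=\dim\kg$. If $f$ is smooth with compact support, integrating once in each coordinate bounds $\|f\|_{C^3}$ by $\max_{|\alpha|\le d+3}\|\partial^\alpha f\|_{L^1}$. So Theorem~\ref{BE} contains the estimate of \cite{BB}, which has $d+4$ derivatives in $L^1$ and the exponent $6s^2$ in place of $3s$. We do not revisit the results of \cite{BB} on supports, Gaussian bounds and processes.

\subsection{Organization of the paper}

Section~\ref{sec-setup} fixes notation, and Section~\ref{sec-repl} proves the main estimate. Section~\ref{sec-limit} constructs $\nu$ and finds its equation. Section~\ref{sec-global} completes the proof of both theorems. The only deep result quoted up to there is H\"ormander's theorem, which plays the same role as in \cite{BB}. Section~\ref{sec-direct} replaces it by a direct argument and can be skipped by a reader who accepts it.

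\section{Set-up and notation}\label{sec-setup}

\subsection{Weight filtration}

For $i,j\ge1$ we have
\begin{equation}\label{incl}
[\kg^{(i)},\kg^{(j)}]\subseteq\kg^{(i+j)},\qquad[X,\kg^{(j)}]\subseteq\kg^{(j+2)}.
\end{equation}
The second inclusion, and the first for $i=1$, are part of \eqref{filtration}. The rest follows by induction on $i$ from \eqref{filtration}, the equality $\kg^{(2)}=[\kg,\kg]$ and the Jacobi identity. Since $\kg^{(i+2)}\subseteq[\kg,\kg^{(i)}]$, we have $\km^{(i)}=0$ for $i>b:=2s-1$.

\subsection{Rescaled products}

For $\eps>0$ put $[x,y]_\eps=D_\eps[D_\eps^{-1}x,D_\eps^{-1}y]$ and $a_\eps=\eps^{-2}D_\eps(\ad X)D_\eps^{-1}$. By \eqref{incl}, for $x\in\km^{(i)}$ and $y\in\km^{(j)}$,
\begin{equation}\label{poly}
[x,y]_\eps=\sum_{k\ge0}\eps^k[x,y]^{(i+j+k)},\qquad a_\eps y=\sum_{k\ge0}\eps^k[X,y]^{(j+2+k)}.
\end{equation}
These are polynomials in $\eps$, equal to $[x,y]'$ and $ay$ at $\eps=0$. By continuity, $[.,.]'$ is a Lie bracket and $a$ is a derivation of it. So $e^{ta}$ and $D_r$ are automorphisms of $(\kg,*')$, and
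\begin{equation}\label{commute}
D_r\,e^{ta}=e^{r^2ta}D_r.
\end{equation}
Let $*_\eps$ be the product attached to $[.,.]_\eps$, so that $*_1=*$ and $*_0=*'$. The whole proof concerns the polynomial map
\[
\Phi(\eps,t,v,y)=v*_\eps e^{ta_\eps}y .
\]
It satisfies $\Phi(\eps,0,0,y)=y$ and, for $\eps>0$,
\begin{equation}\label{conj}
D_\eps\big(v*X*y*(-X)\big)=\Phi(\eps,\eps^2,D_\eps v,D_\eps y).
\end{equation}

\subsection{Polynomials and degree}

Set $|x|=\max_i\|x^{(i)}\|^{1/i}$, so that $|D_rx|=r|x|$. Give degree $i$ to the linear coordinates of $x^{(i)}$. A polynomial of degree at most $p$ is then $O((1+|x|)^p)$. By \eqref{poly},
\begin{equation}\label{degree}
\Phi(\eps,t,v,y)^{(i)}\ \text{ has degree at most $i$ in $(v,y)$.}
\end{equation}
When $p$ is a positive multiple of $2\cdot b!$, the function $V_p(y)=1+\sum_i\|y^{(i)}\|^{p/i}$ is a polynomial of degree $p$, comparable to $(1+|y|)^p$.

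\subsection{Steps and asymptotic notation}

The measure $\mu$ does not appear in Sections~\ref{sec-repl} and~\ref{sec-limit}. There we only fix a \emph{datum} $(X,(E_i),B)$: a vector $X\in\km^{(1)}$ inducing the given filtration, a basis $(E_i)$ of $\km^{(1)}$, and a vector $B\in\km^{(2)}$. Constants in $O(\cdot)$ and $\ll$ depend only on $\kg$, its decomposition and norm, \emph{an upper bound} for $\|X\|,\|E_i\|,\|B\|$, and any subscripts shown.

For $h>0$, an \emph{$h$-step} is a random variable $z\in\kg$ with $\E|z|^2<\infty$ and
\[
\E\,z^{(1)}=0,\qquad\E\,z^{(1)}\otimes z^{(1)}=h\sum_iE_i\otimes E_i,\qquad\E\,z^{(2)}=hB.
\]
In that case $D_rz$ is an $r^2h$-step. Errors will be measured by
\[
\lambda(z)=h^{3/2}+\E\min(|z|^2,|z|^3).
\]
Note that $\mathbb P(|z|>1)\le\lambda(z)$. To $\eps\in[0,1]$ and an $h$-step $z$ we attach a Markov operator, and its version killed at large increments:
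\[
PF(y)=\E\,F(\Phi(\eps,h,z,y)),\qquad\bar PF(y)=\E\big[F(\Phi(\eps,h,z,y))\one_{|z|\le1}\big].
\]

\section{The replacement estimate}\label{sec-repl}

In this section we expand one step of the chain, deduce moment bounds, and compare $N$ steps with a model walk.

\subsection{Taylor expansion}

Let $\Omega$ be the compact convex set of triples $(\eps,t,v)\in[0,1]^2\times\kg$ with $|v|\le1$. For $Y\in\kg$, let $\partial_Y$ be the ordinary derivative in the variable $v$ along $Y$.

\begin{lemma}[One step]\label{taylor}
Let $H\in C^3(\Omega)$ have all its derivatives of order $0$ to $3$ bounded by $M$. Assume that $H(\eps,0,0)$ does not depend on $\eps$. Then for $\eps\in[0,1]$, $h\le1$ and every $h$-step $z$,
\[
\E\big[H(\eps,h,z)\one_{|z|\le1}\big]=H(0)+h\,\Lambda H(0)+O\big(M(h\eps+\lambda(z))\big),
\]
where $\Lambda=\partial_t+\partial_B+\frac12\sum_i\partial_{E_i}^2$.
\end{lemma}

\begin{proof}
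Let
\[
J(z)=\Big(H+h\,\partial_tH+\partial_{z^{(1)}}H+\partial_{z^{(2)}}H+\tfrac12\partial^2_{z^{(1)}}H\Big)(\eps,0,0).
\]
If $|z|\le1$, expand $H(\eps,h,z)$ to second order around $(\eps,0,0)$. Since $\|z^{(i)}\|\le|z|^i$, the remainder and the terms missing from $J(z)$ are $O(M(\sqrt h+|z|)^3)$. If $|z|>1$, then $|J(z)|\ll M|z|^2$. So the left-hand side equals $\E J(z)+O(M\lambda(z))$.

By the definition of an $h$-step, $\E J(z)=H(0)+h\,\Lambda H(\eps,0,0)$. Finally $\Lambda H(\eps,0,0)=\Lambda H(0)+O(M\eps)$.
\end{proof}

\subsection{Moment estimates}

\begin{lemma}[Moments]\label{moments}
Let $\eps\in[0,1]$ and let $z$ be a $\frac1N$-step with $N\lambda(z)\le c$. Then $\bar P^kV_p(0)\ll_{p,c}1$ for $0\le k\le N$.
\end{lemma}

\begin{proof}
Fix $y$ and take $H=V_p(\Phi(\cdot,\cdot,\cdot,y))$. By \eqref{degree}, this is a polynomial whose coefficients have degree at most $p$ in $y$. So Lemma~\ref{taylor} applies with $M\ll_pV_p(y)$, and gives $\bar PV_p\le(1+O_{p,c}(1/N))V_p$. As $\bar P$ is a positive operator, we can iterate this $k$ times.
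\end{proof}

Let $\zeta=B+\sum_i\pm E_i$, with independent fair signs. It is a bounded $1$-step. Using independent copies $\zeta_j$, define the \emph{model walk} by $S_0=0$ and
\[
S_n=\zeta_1*'e^{a}\zeta_2*'\dots*'e^{(n-1)a}\zeta_n .
\]
Let $\eta_n$ be the law of $D_{1/\sqrt n}S_n$. If $S'$ is an independent copy of $S$, then
\begin{equation}\label{split}
S_{n+k}\ \text{ has the law of }\ S_n*'e^{na}S'_k.
\end{equation}

\begin{lemma}[Model walk]\label{model}
The variable $S_n$ is an $n$-step, and $\E|S_n|^p\ll_pn^{p/2}$ for every $p>0$.
\end{lemma}

\begin{proof}
Since $a$ takes values in $\kg^{(3)}$, we have $S_n^{(1)}=\sum_j\zeta_j^{(1)}$ and $S_n^{(2)}=nB+\frac12\sum_{j<k}[\zeta_j^{(1)},\zeta_k^{(1)}]'$. This proves the first claim.

Now take $\eps=0$ and $z=D_{1/\sqrt n}\zeta$. Then $n\lambda(z)\ll n^{-1/2}$, and $P^nF(0)=\eta_n(F)$ by \eqref{commute}. Once $n$ exceeds a constant we have $|z|\le1$, so $P=\bar P$, and Lemma~\ref{moments} gives $\eta_n(V_p)\ll_p1$ for arbitrarily large $p$. For smaller $n$ the variable $S_n$ is bounded.
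\end{proof}

\subsection{Replacement by blocks}

\begin{proposition}[Replacement]\label{replacement}
Let $N,K\ge1$ and $\eps\in[0,1]$, and let $z$ be a $\frac1N$-step. For every $f\in C^3_b$,
\[
|P^Nf(0)-\eta_{NK}(f)|\ll(\eps+N\lambda(z))\,\|f\|_{C^3}.
\]
\end{proposition}

\begin{proof}
Put $h=1/N$. We may assume $\|f\|_{C^3}\le1$, and also $N\lambda(z)\le1$, since otherwise the bound is trivial. Fix $V=V_p$ with $p\ge3b$.

By Lemma~\ref{model}, the block $z'=D_{1/\sqrt{NK}}S_K$ is an $h$-step with $\lambda(z')\ll h^{3/2}\le\lambda(z)$. Let $T$ and $\bar T$ be the operators attached to the scale $0$ and to $z'$. By \eqref{commute} and \eqref{split},
\[
T^jf(y)=\E f\big(\Phi(0,jh,w_j,y)\big),\qquad w_j=D_{1/\sqrt{NK}}S_{jK}.
\]
In particular $T^Nf(0)=\eta_{NK}(f)$.

Fix $0\le j\le N$ and $y\in\kg$, and set
\[
H=(T^jf)(\Phi(\cdot,\cdot,\cdot,y))=\E\,f\circ\Psi,\qquad\Psi=\Phi\big(0,jh,w_j,\Phi(\cdot,\cdot,\cdot,y)\big).
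\]
By \eqref{degree}, the derivatives of $\Psi$ on $\Omega$ are $O((1+|w_j|+|y|)^b)$. By the chain rule and Lemma~\ref{model}, the function $H$ satisfies the assumptions of Lemma~\ref{taylor} with
\[
M\ll\E(1+|w_j|+|y|)^{3b}\ll V(y).
\]
Apply that lemma to $(\eps,z)$ and to $(0,z')$. The left-hand sides are $\bar PT^jf(y)$ and $\bar TT^jf(y)$, and the main terms are equal. Also $|(T-\bar T)T^jf|\le\lambda(z')$, because $|T^jf|\le1$. Hence
\[
|(\bar P-T)T^jf|\ll(h\eps+\lambda(z))\,V.
\]
Insert this in the identity
\[
\bar P^N-T^N=\sum_{k=0}^{N-1}\bar P^k(\bar P-T)T^{N-1-k}.
\]
Lemma~\ref{moments} gives $|\bar P^Nf(0)-T^Nf(0)|\ll\eps+N\lambda(z)$. Finally, $|P^Nf-\bar P^Nf|\le N\,\mathbb P(|z|>1)\le N\lambda(z)$.
\end{proof}

\section{The limiting measure}\label{sec-limit}

We now attach a measure $\nu$ to the datum and identify it as a fundamental solution. We write $\nu_t=D_{\sqrt t}\,\nu$, with $\nu_0=\delta_0$.

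\subsection{Construction and invariance}

\begin{proposition}[Existence]\label{existence}
The measures $\eta_n$ converge weakly to the law $\nu$ of a $1$-step with finite moments of all orders. In the setting of Proposition~\ref{replacement},
\begin{equation}\label{main}
|P^Nf(0)-\nu(f)|\ll(\eps+N\lambda(z))\,\|f\|_{C^3}.
\end{equation}
Moreover, for $t,h\ge0$,
\begin{equation}\label{inv}
\nu_{t+h}=\nu_t*'e^{ta}\nu_h.
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in C^3_b$. Proposition~\ref{replacement} with $\eps=0$ and $z=D_{1/\sqrt N}\zeta$ gives $|\eta_N(f)-\eta_{NK}(f)|\ll_fN^{-1/2}$. Exchanging $N$ and $K$, we get
\[
|\eta_N(f)-\eta_K(f)|\ll_fN^{-1/2}+K^{-1/2}.
\]
So $\eta_n(f)$ converges. By Lemma~\ref{model}, each moment of $\eta_n$ is bounded in $n$. Hence the sequence is tight and converges to a probability measure $\nu$, together with all its moments. Each $\eta_n$ is the law of a $1$-step, so $\nu$ is too.

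Letting $K\to\infty$ in Proposition~\ref{replacement} gives \eqref{main}. For \eqref{inv}, write \eqref{split} with the indices $\lfloor tn\rfloor$ and $\lfloor hn\rfloor$, apply $D_{1/\sqrt n}$, and let $n\to\infty$.
\end{proof}

\subsection{The heat equation}

Put $\LL_t=\frac12\sum_i(e^{ta}E_i)^2+e^{ta}B$.

\begin{proposition}[Weak equation]\label{weak}
For $f\in C^3_b$ and $t\ge0$,
\begin{equation}\label{forward}
\nu_t(f)=f(0)+\int_0^t\nu_\tau(\LL_\tau f)\,d\tau.
\end{equation}
No other weakly continuous family of probability measures satisfies \eqref{forward} for all $f\in C_c^\infty(\kg)$.
\end{proposition}

\begin{proof}
For $h\le1$, the measure $\nu_h$ is the law of an $h$-step with $\lambda\ll h^{3/2}$. Lemma~\ref{taylor}, applied to the function $v\mapsto f(y*'e^{ta}v)$ of the third variable alone, gives
\begin{equation}\label{gen}
\int f(y*'e^{ta}v)\,d\nu_h(v)=f(y)+h\LL_tf(y)+O_t\big(h^{3/2}(1+|y|)^{3b}\|f\|_{C^3}\big).
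\end{equation}
Integrate against $\nu_t$ and use \eqref{inv}. The continuous function $t\mapsto\nu_t(f)$ has the continuous right derivative $\nu_t(\LL_tf)$, which proves \eqref{forward}.

Uniqueness follows by the usual duality. Let $(\rho_t)$ be another solution. By density, its equation holds for all Schwartz functions. Fix $t_1>0$ and $f\in C_c^\infty(\kg)$, and set
\[
F_t(y)=\int f(y*'e^{ta}D_{\sqrt{t_1-t}}\,v)\,d\nu(v).
\]
The product is polynomial and $\nu$ has all moments. So $t\mapsto F_t$ is continuous on $[0,t_1]$ and $C^1$ on $[0,t_1)$, with values in the Schwartz space. By \eqref{inv}, $F_t(y)=\int F_{t+h}(y*'e^{ta}v)\,d\nu_h(v)$, and then \eqref{gen} gives $\partial_tF_t=-\LL_tF_t$. Thus $\rho_t(F_t)$ is constant, and $\rho_{t_1}(f)=F_0(0)=\nu_{t_1}(f)$.
\end{proof}

Lebesgue measure is bi-invariant on $(\kg,*')$, so the transpose of $\HH$ is $\HH^\top=-\partial_t-\LL_t$. Let $\UU$ be the measure $\one_{t>0}\,d\nu_t(x)\,dt$ on $\R\times\kg$. Testing against products $\varphi(t)f(x)$, we see that \eqref{forward} says
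\begin{equation}\label{fund}
\HH\UU=\delta_{(0,0)}.
\end{equation}

\subsection{Regularity}\label{sec-reg}

\begin{lemma}[Generation]\label{generation}
We have $\km^{(2)}=[\km^{(1)},\km^{(1)}]'$, and the vectors $a^kE_i$, $k\ge0$, generate the Lie algebra $(\kg,[.,.]')$.
\end{lemma}

\begin{proof}
Project \eqref{filtration} to $\km^{(i+1)}$ and use \eqref{incl}. For $i=1$ we get the first claim. For $i\ge2$ we get $\km^{(i+1)}=[\km^{(1)},\km^{(i)}]'+a\,\km^{(i-1)}$. The subalgebra generated by the $a^kE_i$ contains $\km^{(1)}$ and is stable under the derivation $a$. By induction it contains every $\km^{(i)}$.
\end{proof}

\begin{fact}[H\"ormander {\cite[Theorem 1.1]{Hor}}]\label{hormander}
Let $Y_0,\dots,Y_q$ be smooth real vector fields on $\R^n$ which, together with their iterated brackets, span $\R^n$ at every point. Then $Y_0+\sum_{i\ge1}Y_i^2$ is hypoelliptic: a distribution is smooth on any open set where its image under this operator is smooth.
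\end{fact}

\begin{proposition}[Regularity]\label{regularity}
The operator $\HH$ is hypoelliptic, and $\nu_t=u(t,x)dx$ for a smooth solution $u$ of $\HH u=0$ on $\R_{>0}\times\kg$.
\end{proposition}

\begin{proof}
For $Y\in\kg$, let $\widehat Y$ be the vector field $e^{ta}Y$ on $\R\times\kg$. Then
\[
[\widehat Y,\widehat Z]=\widehat{[Y,Z]'},\qquad[\partial_t,\widehat Y]=\widehat{aY}.
\]
Consider the Lie algebra generated by the $\widehat{E_i}$ and $\partial_t+\widehat B$. By Lemma~\ref{generation} it contains $\widehat B$, hence $\partial_t$, hence every $\widehat Y$. So Fact~\ref{hormander} applies to $-\HH$. By \eqref{fund}, the measure $\UU$ has a smooth density $u$ on $\{t>0\}$, and $\HH u=0$ there. The equality $\nu_t=u(t,x)dx$ holds for almost every $t>0$, and then for all $t>0$ by continuity.
\end{proof}

\section{Global limit theorems}\label{sec-global}

It remains to recognize the $\mu$-walk as one of the chains of Section~\ref{sec-repl}.

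\begin{proof}[Proof of Theorems~\ref{CLT} and~\ref{BE}]
Let $(X,(E_i),B)$ be the datum given by $\mu$, and let $\nu$ be its measure. Take independent variables $x_n$ of law $\mu$, and put $\xi_n=x_n*(-X)$ and $W_n=x_n*\dots*x_1*(-nX)$. Then $W_N$ has law $\mu^{*N}*\delta_{-NX}$. Also $W_0=0$ and $W_n=\xi_n*X*W_{n-1}*(-X)$, so \eqref{conj} gives
\begin{equation}\label{chain}
D_\eps W_n=\Phi(\eps,\eps^2,D_\eps\xi_n,D_\eps W_{n-1}).
\end{equation}
Write $\xi=\xi_1$. We have $|\xi|\ll1+|x_1|+\|X\|$ by \eqref{degree}, and $\xi\equiv x_1-X$ modulo $\kg^{(3)}$ by \eqref{incl}. Therefore $\xi$ is a $1$-step.

Take $\eps=N^{-1/2}$ and $z=D_\eps\xi$. By \eqref{chain}, $P^Nf(0)=\E f(D_{1/\sqrt N}W_N)$. So \eqref{main} reads
\begin{equation}\label{final}
\big|\E f(D_{1/\sqrt N}W_N)-\nu(f)\big|\ll\Big(N^{-1/2}+\E\big[|\xi|^2\min(1,N^{-1/2}|\xi|)\big]\Big)\|f\|_{C^3}.
\end{equation}
The factor in front of $\|f\|_{C^3}$ tends to $0$ by dominated convergence. This proves the first part of Theorem~\ref{BE} and the weak convergence in Theorem~\ref{CLT}. Propositions~\ref{weak} and~\ref{regularity} give the rest of Theorem~\ref{CLT}.

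The constant in \eqref{final} depends on $\mu$ through the size of the datum. We remove this dependence by scaling. Let $\kappa=1+m_2(\mu)$ and consider the datum
\[
\big(X/\kappa,\ (E_i/\sqrt\kappa),\ B/\kappa\big).
\]
Its vectors have norm at most $1$, because $\|X\|^2$, $\sum_i\|E_i\|^2$ and $\|B\|$ are at most $m_2(\mu)$. Take $\eps=(\kappa N)^{-1/2}$. Then $z=D_\eps\xi$ is a $\frac1N$-step for the new datum, and $\eps^2a_\eps=\frac1N(a_\eps/\kappa)$. So \eqref{chain} shows that $P^NF(0)=\E F(D_\eps W_N)$ for the new operator $P$.

Apply \eqref{main} to $F=f\circ D_{\sqrt\kappa}$. We have $P^NF(0)=\E f(D_{1/\sqrt N}W_N)$, whose limit is $\nu(f)$, and $\|F\|_{C^3}\ll\kappa^{3b/2}\|f\|_{C^3}$. We obtain \eqref{final} with an extra factor $\kappa^{3b/2}\le\kappa^{3s}$, and with a constant depending only on $\kg$, its decomposition and its norm. To conclude, note that $\|X\|^3\le m_3(\mu)$, so that $\E|\xi|^3\ll1+m_3(\mu)$.
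\end{proof}

\section{Regularity without H\"ormander's theorem}\label{sec-direct}

We give a second proof of Proposition~\ref{regularity}, which does not use Fact~\ref{hormander}. It also shows that the density of $\nu$ is a Schwartz function, as proved differently in \cite{BB}.

\medskip
\noindent\textbf{Plan of the proof}. A compactness argument shows that convolution by $\nu$ is a smoothing operator plus a strict contraction of $L^2$. By \eqref{inv}, $\nu$ is a product of $n$ small copies of itself, so its non-smooth part is exponentially small in $n$. The idea that a spectral gap and self-similarity force regularity is taken from work on self-similar and stationary measures \cite{Bou,LV}. For a different direct proof of hypoellipticity, for sub-Laplacians on Carnot groups, see \cite{BrBr}.

\medskip
In this section, products and convolutions on $\kg$ refer to $*'$, and we drop the prime. For a finite signed measure $\rho$, let $\|\rho\|_\op$ be the norm of $v\mapsto\rho*v$ on $L^2(\kg)$. This norm is submultiplicative and invariant under automorphisms of the group. Fix a smooth compactly supported probability density $\varphi_0$, and put $\varphi=\varphi_0*\check\varphi_0$, where $\check\varphi_0(x)=\varphi_0(x^{-1})$. The operator $Qv=v-\varphi*v$ is self-adjoint, and $0\le Q\le1$.

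\begin{lemma}[Spectral gap]\label{gap}
We have $\|\nu-\nu*\varphi\|_\op<1$.
\end{lemma}

\begin{proof}
We first look at the abelianization $\kg/[\kg,\kg]'$. If a linear form $\ell$ vanishes on $[\kg,\kg]'$, then $e^{i\ell}$ is a character, and \eqref{forward} gives
\[
\nu(e^{i\ell})=\exp\int_0^1\Big(i\,\ell(e^{ta}B)-\frac12\sum_j\ell(e^{ta}E_j)^2\Big)dt.
\]
So the image of $\nu$ in the abelianization is Gaussian. It is non-degenerate by Lemma~\ref{generation}.

Suppose that the lemma fails. Then there are unit vectors $w_n$ such that $v_n=Qw_n$ satisfies $\|\nu*v_n\|_2\to1$. Since $\|\nu*v_n\|_2\le\|v_n\|_2\le1$,
\[
\iint\|\delta_x*v_n-\delta_y*v_n\|_2^2\,d\nu(x)\,d\nu(y)=2\|v_n\|_2^2-2\|\nu*v_n\|_2^2\longrightarrow0.
\]
Pass to a subsequence along which the integrand tends to $0$ almost everywhere. Then some coset of the Borel subgroup
\[
\Gamma=\{g:\|\delta_g*v_n-v_n\|_2\to0\}
\]
has full $\nu$-measure. So the image of $\Gamma$ in the abelianization contains a compact set of positive Lebesgue measure. By Steinhaus' theorem this image is an open subgroup, hence everything. A subgroup of a nilpotent group that maps onto the abelianization is the whole group, so $\Gamma=\kg$.

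Dominated convergence now gives $Qv_n\to0$. Thus $\|v_n\|_2^2=\langle Qv_n,w_n\rangle\to0$, a contradiction.
\end{proof}

\begin{proposition}[Schwartz density]\label{schwartz}
The measure $\nu$ has a Schwartz density.
\end{proposition}

\begin{proof}
Put $\psi=\nu*\varphi$ and $\rho=\nu-\psi$, and choose $\theta\in(0,1)$ with $\|\rho\|_\op\le\theta$. Since the product is polynomial, convolution on either side by a measure with all moments is continuous on the Schwartz space, with bounds depending only on these moments. In particular $\psi$ is Schwartz.

Given $n\ge1$, consider the automorphisms $A_k=e^{ka/n}D_{1/\sqrt n}$. By \eqref{inv}, $\nu=A_0\nu*\dots*A_{n-1}\nu$. Telescoping gives $\nu=A_0\rho*\dots*A_{n-1}\rho+\sigma_n$, where
\[
\sigma_n=\sum_{k=0}^{n-1}A_0\rho*\dots*A_{k-1}\rho*\Big(A_k\psi*e^{(k+1)a/n}\nu_{1-(k+1)/n}\Big)
\]
is a Schwartz function. Each Schwartz seminorm of the function in parentheses grows at most polynomially in $n$, uniformly in $k$. Left convolution by $A_j\rho$ contracts $L^2$ and commutes with every left-invariant differential operator $U$. Hence, for some exponent $c_U$,
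\[
\|\nu-\sigma_n\|_\op\le\theta^n,\qquad\|U\sigma_n\|_2\ll_{\nu,U}n^{c_U}.
\]

Let $\tau_n=\sigma_{n+1}-\sigma_n$, so that $\|\tau_n\|_\op\le2\theta^n$. Let $\beta_r$ be the uniform probability density on the Euclidean ball of radius $r$ about $0$. Then
\[
\|\tau_n\|_2\le\|\tau_n*\beta_r\|_2+\|\tau_n-\tau_n*\beta_r\|_2\ll\theta^nr^{-d/2}+r\max_{Y\in\kg,\,\|Y\|\le1}\|Y\tau_n\|_2 .
\]
The choice $r=\theta^{n/d}$ shows that $\|\tau_n\|_2$ decays exponentially. So does $\|U\tau_n\|_2$, because $\|U\tau_n\|_2^2\le\|\tau_n\|_2\|U^\top U\tau_n\|_2$. Therefore $\sigma_n$ converges in $L^2$ to a function $u_1$ with $Uu_1\in L^2$ for all $U$. For $v\in C_c(\kg)$, the functions $\sigma_n*v$ tend in $L^2$ both to $\nu*v$ and to $u_1*v$. Hence $\nu=u_1dx$.

By the Sobolev inequality on the left translates of a ball, $u_1$ is smooth and each $Uu_1$ is bounded. So its ordinary derivatives have polynomial growth. Let $\mathcal B_x$ be the Euclidean unit ball about $x$. Mollifying at a scale $r\le1$ gives
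\[
|\partial^\alpha u_1(x)|\ll_\alpha r^{-d-|\alpha|}\,\nu(\mathcal B_x)+r\sup_{\mathcal B_x}\|\nabla\partial^\alpha u_1\|.
\]
As $\nu$ has all moments, $\nu(\mathcal B_x)$ decays faster than any power of $\|x\|$. Taking $r=(1+\|x\|)^{-k}$ with $k$ arbitrarily large shows that $\partial^\alpha u_1$ does too.
\end{proof}

\begin{proof}[Second proof of Proposition~\ref{regularity}]
For $t>0$, the measure $\nu_t$ has the smooth density $u(t,x)=\det(D_{1/\sqrt t})\,u_1(D_{1/\sqrt t}\,x)$, and $\HH u=0$ by \eqref{fund}. Since $u_1$ is Schwartz, all derivatives of $u$ tend to $0$ as $t\to0$, locally uniformly in $x\ne0$. So $\UU$ is smooth away from $(0,0)$.

Hypoellipticity now follows by the classical argument with a fundamental solution. The product $(t,x)(\tau,y)=(t+\tau,\,x*e^{ta}y)$ makes $\R\times\kg$ a group with bi-invariant Lebesgue measure, on which $\HH$ is left-invariant. Convolving in this group, \eqref{fund} gives $\HH(f*\UU)=f$ for every test function $f$. By transposition, $w=(\HH^\top w)*\check\UU$ for every compactly supported distribution $w$. Convolution with a kernel that is smooth off the identity does not enlarge the singular support. So $w$ is smooth wherever $\HH^\top w$ is, and a cut-off extends this to all distributions.

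Thus $\HH^\top$ is hypoelliptic for every datum. For the datum $(-X,(E_i),-B)$ this operator is $-\partial_t-\frac12\sum_i(e^{-ta}E_i)^2+e^{-ta}B$, which the substitution $t\mapsto-t$ turns into $\HH$.
\end{proof}

\end{document}
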